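\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\load}{\operatorname{load}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\spara}[1]{\smallskip\noindent\textbf{#1}}

\title{Density-friendly Graph Decomposition to Any Accuracy\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The locally-dense decomposition arranges a graph into nested subgraphs of decreasing density, and thereby assigns a local density to each vertex. Tatti showed that greedy peeling approximates this decomposition within a factor of 2 in linear time. Later algorithms for the decomposition are more accurate, but none of them is linear.

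We give a deterministic algorithm that approximates the whole decomposition within a factor of $1+\eps$ in $O(m/\eps)$ time, where $m$ is the number of edges. The guarantee is two-sided, it holds at every vertex, and it allows edge weights. The innermost subgraph of the output is a $(1+\eps)$-approximate densest subgraph. Even for this special case, and without weights, the best previous linear bound was $O(m\eps^{-3}\log(1/\eps))$, due to Grigorescu and Taziki. We also obtain a $(2+\eps)$-approximation for the densest at-least-$k$ subgraph in $O(m/\eps)$ time, and we lower the factor for Tatti's segmentation problem from $2$ to $1+\eps$.
\end{abstract}

\section{Introduction}

A densest subgraph describes only one part of a graph. The \emph{locally-dense decomposition} of Tatti and Gionis~\cite{TG,Tatti} describes all of it. This is a chain $\emptyset=B_0\subsetneq B_1\subsetneq\dots\subsetneq B_k=V$ in which $B_1$ is the largest densest subgraph, and each later set adds the most edges per added vertex. This ratio, written $d(B_i,B_{i-1})$, is the \emph{local density} $\ell(v)$ of the vertices $v\in B_i\setminus B_{i-1}$.

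Tatti~\cite{Tatti} computes the chain exactly in $O(n^2m)$ time. He also gives a linear-time algorithm, \textsc{GreedyLD}, whose density profile is everywhere at least half of the exact one. A standard example shows that peeling cannot do better.

\begin{example}
Take a complete bipartite graph $K_{a,b}$ with $b\gg a$, together with far more than $b$ disjoint cliques on $a+2$ vertices. Peeling by minimum degree removes the bipartite graph before it touches a clique. Every subgraph that it encounters has density at most about $(a+1)/2$, whereas $K_{a,b}$ has density close to $a$.
\end{example}

Later work has reached higher accuracy, either at a superlinear cost or only for the innermost subgraph; see Table~\ref{tab}. We show that neither concession is necessary. The notation in the following statement is defined in Section~\ref{sec:prel}.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $m$ edges, positive integer edge weights and no isolated vertices, and let $0<\eps\le1$. A deterministic algorithm computes in $O(m/\eps)$ time a chain $\emptyset=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_L=V$ with the following properties.
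\begin{enumerate}
\item[(i)] The densities $d(C_j,C_{j-1})$ strictly decrease with $j$.
\item[(ii)] Every vertex $v\in C_j\setminus C_{j-1}$ satisfies
\[
\frac{\ell(v)}{1+\eps}\le d(C_j,C_{j-1})\le(1+\eps)\,\ell(v).
\]
\item[(iii)] Every $C_j$ is locally dense up to the factor $1+\eps$. That is, $d(Y,C_j)<(1+\eps)\,d(X,C_j\setminus X)$ for all non-empty $X\subseteq C_j$ and $Y\subseteq V\setminus C_j$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Reference & Output & Factor & Time\\
\midrule
Tatti~\cite{Tatti} & decomposition & exact & $O(n^2m)$\\
Harb et al.~\cite{HQC} & decomposition & exact & $m^{1+o(1)}$\\
Tatti~\cite{Tatti} & decomposition (profile bound) & $2$ & $O(m)$\\
Christiansen et al.~\cite{CHR} & all local densities & $1+\eps$ & $O(m\eps^{-6}\log^4n)$\\
Chekuri et al.~\cite{CQT} & densest subgraph & $1+\eps$ & $O(m\eps^{-1}\log^2n)$\\
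Grigorescu and Taziki~\cite{GT26} & densest subgraph & $1+\eps$ & $O(m\eps^{-3}\log(1/\eps))$\\
\midrule
Theorem~\ref{thm:main} & decomposition, all local densities & $1+\eps$ & $O(m/\eps)$\\
\bottomrule
\end{tabular}
\caption{Running times on unweighted graphs. The last bound also holds with weights.}
\label{tab}
\end{table}

The algorithm starts from the core decomposition and repeatedly doubles its resolution. Each doubling splits small pieces of the graph at a density threshold. To split a piece, we distribute the weight of each edge between its end-points and move the resulting loads with a push-relabel procedure, alternately on the two sides of a tentative cut. The total violation falls geometrically, and so does the part of the graph that we need to visit. In a weighted graph a few vertices may carry most of the edges, so visiting few vertices is not enough. We therefore give each vertex its own schedule, determined by its rank in the degree order.

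Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:approx} introduces approximately locally-dense subgraphs. Section~\ref{sec:decomp} derives Theorem~\ref{thm:main} from the splitting procedure, which is developed in Section~\ref{sec:split}. Section~\ref{sec:cons} treats segmentation, size constraints, and the dependence on $\eps$. Related work and the origins of our techniques are discussed in Section~\ref{sec:related}, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

\spara{Graph density.}
Let $G=(V,E)$ have $n$ vertices, $m$ edges and positive integer weights $w(e)$. Isolated vertices have local density $0$ and can be appended as a last shell, so we assume that there are none. Thus $n\le2m$. We write $E(X)$ for the edges inside $X\subseteq V$, $w(X)$ for their total weight, and $d(X)=w(X)/|X|$. For $X\not\subseteq Y$, the \emph{outer density} is
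\[
d(X,Y)=\frac{w(X\cup Y)-w(Y)}{|X\setminus Y|}.
\]
Enlarging $Y$ while keeping it disjoint from $X$ cannot decrease $d(X,Y)$. We write $\deg(v)$ for the \emph{number} of edges at $v$, and say \emph{weighted degree} for their total weight. Finally, $a_+=\max(a,0)$.

\spara{Locally-dense subgraphs.}
Following~\cite{Tatti}, a set $S$ is \emph{locally dense} if $d(X,S\setminus X)>d(Y,S)$ for all non-empty $X\subseteq S$ and $Y\subseteq V\setminus S$. These sets form the chain $\mathcal B=(B_i)$, and $\ell(v)=d(B_i,B_{i-1})$ for $v\in B_i\setminus B_{i-1}$. The \emph{profile} $p(i;\mathcal C)$ of a chain $\mathcal C=(C_j)$ is $d(C_j,C_{j-1})$ for the first $j$ with $|C_j|\ge i$. For $t>0$, let $F(t)$ be a largest maximizer of $w(X)-t|X|$.

\spara{Model of computation.}
We use the word RAM, and assume that $n$, $1/\eps$ and each weight fit in $O(1)$ words. Arithmetic, bitwise operations and $\lfloor\log_2(\cdot)\rfloor$ take constant time.

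\section{Approximately locally-dense subgraphs}\label{sec:approx}

We relax local density by allowing a gap between what a set is guaranteed to lose by shrinking and what it may gain by growing.

\begin{definition}
Let $0<a\le b$. A set $S$ is \emph{$(a,b)$-dense} if
\begin{enumerate}
\item[(D1)] $d(X,S\setminus X)\ge a$ for every non-empty $X\subseteq S$, and
\item[(D2)] $d(Y,S)<b$ for every non-empty $Y\subseteq V\setminus S$.
\end{enumerate}
\end{definition}

Such sets are nested whenever their intervals do not overlap.

\begin{lemma}\label{lem:nest}
If $S$ is $(a,b)$-dense, $S'$ is $(a',b')$-dense, and $b\le a'$, then $S'\subseteq S$.
\end{lemma}

\begin{proof}
If $Y=S'\setminus S$ were non-empty, then $a'\le d(Y,S'\setminus Y)\le d(Y,S)<b$.
\end{proof}

The next proposition collects known facts about the exact decomposition~\cite{Fujishige,Tatti}. We include a proof that covers weights.

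\begin{proposition}\label{prop:exact}
The set $F(t)$ is $(t,t)$-dense and equals $\{v\mid\ell(v)\ge t\}$. Moreover, $w(X)\le\sum_{v\in X}\ell(v)$ for every $X$, with equality if $X$ is locally dense.
\end{proposition}

\begin{proof}
Deleting vertices from $F(t)$ does not improve the objective, and adding vertices makes it strictly worse. So $F(t)$ is $(t,t)$-dense, and by Lemma~\ref{lem:nest} it is the only such set. A set is locally dense exactly when it is $(t,t)$-dense for some $t>0$. Hence the sets $F(t)$, which are nested, are exactly the sets $B_i$.

For $i\ge1$, let $t_i$ be the minimum of $d(X,B_i\setminus X)$ over non-empty $X\subseteq B_i$. This is the largest $t$ with $F(t)=B_i$, so $F(t)=B_{i-1}$ for all $t$ slightly above $t_i$. By (D1) and (D2), $t_i\le d(B_i,B_{i-1})<t$ for all these $t$. Thus $d(B_i,B_{i-1})=t_i$, which proves the first claim.

To bound $w(X)$, add the non-empty parts $X_i=X\cap(B_i\setminus B_{i-1})$ in order. Part $X_i$ adds at most $|X_i|\,d(X_i,B_{i-1})$, and (D2) gives $d(X_i,B_{i-1})\le t_i$. If $X$ is some $B_j$, both bounds are equalities.
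\end{proof}

Together with Lemma~\ref{lem:nest}, this gives
\begin{equation}\label{eq:sandwich}
\{v\mid \ell(v)\ge b\}\subseteq S\subseteq\{v\mid \ell(v)\ge a\}\qquad\text{for every $(a,b)$-dense set $S$}.
\end{equation}

We will certify density by orientations. Consider a graph on a vertex set $U$ with \emph{base loads} $\beta(v)\ge0$. An \emph{orientation} divides each edge $uv$ into non-negative shares $x(u,v)+x(v,u)=w(uv)$, where $u$ holds $x(u,v)$. The \emph{load} of $v$ is
\[
\load(v)=\beta(v)+\sum_u x(v,u).
\]
The orientation is \emph{consistent} with $S\subseteq U$ if every edge between $S$ and $U\setminus S$ is held entirely by its end-point outside $S$.

\begin{lemma}\label{lem:lift}
Let $A\subseteq A'\subseteq V$, where $A$ satisfies (D1) for $a$ and $A'$ satisfies (D2) for $b$. Put $U=A'\setminus A$, and let $\beta(v)$ be the weight of the edges from $v$ to $A$. Suppose that an orientation of $G[U]$ is consistent with $S\subseteq U$, and that the loads are at least $a$ on $S$ and less than $b$ on $U\setminus S$. Then $A\cup S$ is $(a,b)$-dense.
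\end{lemma}

\begin{proof}
Let $X\subseteq A\cup S$, and delete first $X\cap S$ and then $X\cap A$. By consistency, the vertices of $X\cap S$ hold shares only of edges in $E(S)$. So the first step loses at least their total load, which is at least $a|X\cap S|$. The second step loses at least as much as deleting $X\cap A$ from $A$, hence at least $a|X\cap A|$.

Let $Y$ be disjoint from $A\cup S$, and add first $Y\cap U$ and then $Y\setminus A'$. Every edge gained in the first step is counted fully in the loads of $Y\cap U$. The second step gains at most as much as adding $Y\setminus A'$ to $A'$. Each non-empty step therefore gains less than $b$ per vertex.
\end{proof}

\section{Decomposition algorithm}\label{sec:decomp}

The algorithm rests on the following proposition, which we prove in Section~\ref{sec:split}.

\begin{proposition}[Splitting]\label{prop:split}
Consider a weighted graph on $U$ with $N$ vertices, $M$ edges and base loads. Suppose that one end-point of each edge is designated as its \emph{owner}, and that each vertex owns edges of total weight at most $\alpha$. Let $0<\lambda\le\alpha$, let $s\ge0$ be an integer, and put $\delta=\alpha/2^s$. In $O(2^s(N+M))$ time we can find a set $S\subseteq U$ and an orientation consistent with $S$ such that
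\[
\load(v)>\lambda-3\delta\quad\text{for }v\in S,\qquad \load(v)<\lambda+3\delta\quad\text{for }v\in U\setminus S.
\]
\end{proposition}

We apply it on finer and finer grids. For a level $j\ge0$, write each integer $q$ as $q=p2^j+r$ with $0\le r<2^j$, and define the grid point
\[
t_q=2^p(1+r2^{-j}).
\]
Then $t_{q+1}\le(1+2^{-j})t_q$. The grid of level $j+1$ is obtained by bisecting each interval of level $j$.

\begin{definition}
A \emph{ladder} of level $j$ is a family $(S_q)_{q\in\mathbb Z}$ in which each $S_q$ is $(t_q,t_{q+1})$-dense.
\end{definition}

By Lemma~\ref{lem:nest}, $S_{q+1}\subseteq S_q$. Since $V$ satisfies (D1) for $a=1/2$, we have $S_q=V$ for small $q$, and clearly $S_q=\emptyset$ for large $q$. The \emph{index} of a vertex is the largest $q$ for which it lies in $S_q$. We store a ladder as the list of vertices sorted by index.

\subsection{Starting from the cores}

The first ladder consists of the weighted cores whose orders are powers of two.

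\begin{lemma}\label{lem:core}
In $O(m)$ time we can compute a ladder $(K_p)$ of level $0$ and an owner for each edge, such that each vertex outside $K_p$ owns less than $2^{p+1}$ in total weight.
\end{lemma}

\begin{proof}
Keep the vertices in buckets according to the integer part of the logarithm of their current weighted degree, with an extra bucket for degree zero. Repeatedly delete a vertex from the lowest non-empty bucket, and make it the owner of its remaining edges. The set of non-empty buckets is a bit vector of $O(1)$ words, so this takes $O(m)$ time.

Let $K_p$ be the set that remains at the first moment when all remaining weighted degrees are at least $2^{p+1}$. Each vertex deleted earlier owns less than $2^{p+1}$. Deleting $X$ from $K_p$ loses at least half of the sum of the weighted degrees of $X$ in $K_p$, which gives (D1) for $2^p$. Adding $Y$ to $K_p$ gains only edges owned by $Y$, which gives (D2) for $2^{p+1}$. The deletion order is sorted by index, and the indices can be recorded along the way.
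\end{proof}

\subsection{Doubling the resolution}

\begin{lemma}\label{lem:refine}
Given a ladder of level $j$ and the owners from Lemma~\ref{lem:core}, we can compute a ladder of level $j+1$ in $O(2^jm)$ time.
\end{lemma}

\begin{proof}
Fix $q=p2^j+r$, and let $[a,b]$ be one of the two halves of $[t_q,t_{q+1}]$. We must find an $(a,b)$-dense set. The set $A=S_{q+1}$ satisfies (D1) for $a$, and the set $A'=S_{q-1}$ satisfies (D2) for $b$. Form $U=A'\setminus A$ and $\beta$ as in Lemma~\ref{lem:lift}. If $U$ is empty, then $A$ is the required set.

Otherwise, note that $t_{q+2}\le2^{p+2}$, so $K_{p+2}\subseteq A$ by Lemma~\ref{lem:nest}. Hence every vertex of $U$ owns less than $\alpha=2^{p+3}$. Apply Proposition~\ref{prop:split} to $G[U]$ with $\lambda=(a+b)/2$ and $s=j+7$. Then $\delta=2^{p-j-4}=(b-a)/8$, so the resulting set $S$ satisfies the assumptions of Lemma~\ref{lem:lift}. Thus $A\cup S$ is $(a,b)$-dense.

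A vertex of index $q$ belongs to $U$ only for $q$ and $q+1$, so it takes part in four calls. Building the instances takes $O(m)$ time in total, and solving them takes $O(2^jm)$ time. The four calls determine the new index of the vertex, which lies between $2q-1$ and $2q+3$. The list can therefore be re-sorted in one pass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J=\lceil\log_2(3/\eps)\rceil$. Lemmas~\ref{lem:core} and~\ref{lem:refine} give a ladder of level $J$ in time $O(m\sum_{j\le J}2^j)=O(m/\eps)$. On its grid, $t_{q+2}\le(1+\eps/3)^2t_q\le(1+\eps)t_q$.

Compute the points $(|S_q|,w(S_q))$ for the distinct sets of the ladder. Let $C_0,\dots,C_L$ be the sets at the corners of the upper concave envelope of these points, including both ends. This takes linear time with a stack. Property (i) holds by construction, and (iii) holds because each $C_j$ is some $S_q$.

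For (ii), let $v\in C_j\setminus C_{j-1}$ have index $q$. By~\eqref{eq:sandwich}, $t_q\le\ell(v)<t_{q+2}$. We have $C_{j-1}\subseteq S_{q+1}\subsetneq S_q\subseteq C_j$, and the points of $S_q$ and $S_{q+1}$ lie on or below the segment that joins the points of $C_{j-1}$ and $C_j$. Using (D1) for $S_q$ and (D2) for $S_{q+1}$, we get
\[
t_q\le d(S_q,C_{j-1})\le d(C_j,C_{j-1})\le d(C_j,S_{q+1})<t_{q+2}.
\]
So $\ell(v)$ and $d(C_j,C_{j-1})$ lie in a common interval whose ends have ratio at most $1+\eps$.
\end{proof}

\section{Splitting at a threshold}\label{sec:split}

In this section we prove Proposition~\ref{prop:split}. We first describe a subroutine that moves load, and then the schedule by which it is called.

\subsection{Moving load locally}

The procedure \textsc{Push} works on a graph with vertex set $Q$. Each vertex has a real \emph{surplus} $z(v)$. Each edge $uv$ has a positive integer length $\len(uv)$ and two \emph{residuals} $r(u,v),r(v,u)\ge0$. \emph{Sending} an amount $a\le r(v,u)$ from $v$ to $u$ decreases $z(v)$ and $r(v,u)$ by $a$, and increases $z(u)$ and $r(u,v)$ by $a$.

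The parameters are a granularity $g>0$ and an integer height $H\ge2$. Each vertex has a label $h(v)$, initially $0$. A vertex is \emph{active} if $z(v)\ge g$ and $h(v)<H$, and we are given the list of initially active vertices. A vertex with positive label keeps arcs in buckets numbered $1,\dots,H$. To \emph{file} $(v,u)$ at $j$ is to put it in bucket $\min(j,H)$ of $v$.

As long as there is an active vertex, \textsc{Push} selects an active vertex $v$ of smallest label and performs the first step that applies.
\begin{enumerate}
\item If $h(v)=0$, set $h(v)=1$, create the buckets of $v$, and file each arc $(v,u)$ with $r(v,u)>0$ at $1$.
\item If bucket $h(v)$ of $v$ is empty, increase $h(v)$ by one.
\item Take the first arc $(v,u)$ in that bucket. If $h(u)\ge h(v)$, remove the arc and file it at $h(u)+\len(uv)$.
\item Otherwise send $\min(g,r(v,u))$ from $v$ to $u$. If $r(v,u)$ becomes zero, remove $(v,u)$ from its bucket. If $r(u,v)$ was zero and $h(u)\ge1$, file $(u,v)$ at $h(v)+\len(uv)$.
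\end{enumerate}

\begin{lemma}\label{lem:push}
Let $Z$ be the initial value of $\sum_v z(v)_+$. The procedure terminates, and if $T$ is the set of vertices whose final surplus is non-negative, then the following hold.
\begin{enumerate}
\item[(a)] Every vertex with $h(v)>0$ is in $T$, and every vertex with $h(v)<H$ has $z(v)<g$.
\item[(b)] If $r(v,u)>0$, then $h(v)\le h(u)+\len(uv)$.
\item[(c)] For any fixed $\sigma\colon Q\to\mathbb R_{\ge0}$, the sum $\sum_v(z(v)+\sigma(v))_+$ never increases.
\item[(d)] The running time is
\[
O\Big(H\big(|T|+Z/g\big)+\sum_{v\in T}\deg(v)+\sum_{e\in E(T)}H/\len(e)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A sender has surplus at least $g$ and sends at most $g$. Hence a non-negative surplus stays non-negative, which gives (a) upon termination. It also gives (c): the sender's term falls by exactly the amount sent, and the receiver's term rises by at most that amount.

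Each of the four steps preserves the following invariant, which implies (b). If $h(v)\ge1$ and $r(v,u)>0$, then $(v,u)$ lies in exactly one bucket $j$ of $v$, and $h(v)\le j\le h(u)+\len(uv)$. No other arcs are in buckets.

We now count the steps, which also proves termination. Steps 1 and 2 take $O(\sum_{v\in T}(H+\deg(v)))$ time in total.

Consider a filing of an arc $(v,u)$ outside step 1. At that moment $h(u)\ge h(v)\ge1$, so the edge is in $E(T)$. If the arc was filed before, it left its previous bucket $j$ at a time when $h(v)=j<H$. Its new bucket is therefore at least $\min(j+\len(uv),H)$. So the arc is filed $O(1+H/\len(uv))$ times. Every execution of step 3, and every execution of step 4 that exhausts a residual, can be charged to a filing.

The other executions of step 4 send exactly $g$. A receiver has a smaller label than the sender, so it was inactive, and its surplus afterwards is less than $2g$. Hence $z(v)\le z_0(v)_++2g$ at all times, where $z_0$ is the initial surplus. The potential $\sum_v h(v)z(v)$ starts at zero and is never negative. Raising the label of $v$ adds $z(v)$ to it, so the total increase is at most $H(Z+2g|T|)$. Sending an amount lowers the potential by at least that amount. Thus $g$ is sent at most $H(Z/g+2|T|)$ times.

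Finally, group the active vertices by label, and keep the non-empty groups in a sorted linked list. A newly active vertex has a smaller label than all others, and a relabelled vertex moves from the first group to the following label. All updates thus occur at the front of the list and take constant time.
\end{proof}

\subsection{The schedule}

Rank the vertices of $U$ from $1$ to $N$ by non-increasing $\deg$, using counting sort. A vertex has \emph{class} $c(v)=k$ if its rank lies in $[8^k,8^{k+1})$. The last class is $\kappa=\lfloor\log_8N\rfloor$, and class $k$ has at most $7\cdot8^k$ vertices. Let $D_k$ be the largest degree in class $k$. At least $\frac78 8^k$ vertices have rank in $(8^{k-1},8^k]$, and each has degree at least $D_k$. Hence
\begin{equation}\label{eq:degrees}
\sum_{k=0}^{\kappa}8^kD_k=O(M).
\end{equation}
An edge whose owner has class $k$ gets length $2^{\kappa-k}$. Edges owned by vertices of high degree are thus long, and \textsc{Push} examines them rarely.

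The algorithm maintains a set $S$ and an orientation. Initially $S=U$, every edge is held by its owner, and every vertex is \emph{absent}. Vertices later become \emph{present}, one class at a time. The \emph{deviation} of a vertex is
\[
\dev(v)=\begin{cases}\lambda-\load(v)&\text{if }v\in S,\\ \load(v)-\lambda&\text{if }v\notin S.\end{cases}
\]
We run phases $i=\kappa+s,\ \kappa+s-1,\ \dots,\ 0$. In phase $i$, a vertex has \emph{tolerance}
\[
\theta_i(v)=\delta\,\big(2-2^{\,i-c(v)}\big)_+<2\delta.
\]
The increment $\theta_i(v)-\theta_{i+1}(v)$ is $\delta2^{i-c(v)}$ if $c(v)\ge i$, and zero otherwise. The \emph{$i$-error} of a set of present vertices is the sum of $(\dev(v)-\theta_i(v))_+$ over the set. It is at most the $(i+1)$-error of the same set. The parameters of phase $i$ are
\[
H_i=2^{\,9+s+\kappa-i},\qquad N_i=32\cdot2^\kappa\,4^{\min(i,\kappa)},\qquad g_i=\frac{\delta8^i}{4N_i}.
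\]

Phase $i$ consists of three steps.
\begin{enumerate}
\item \emph{Admission.} If $i\ge s$, make the vertices of class $i-s$ present. Give each edge between such a vertex and $U\setminus S$ entirely to its end-point in $U\setminus S$.
\item \emph{Sweep} the outer side $Q=U\setminus S$.
\item \emph{Sweep} the inner side, taking for $Q$ the present vertices of the updated set $S$.
\end{enumerate}

A sweep runs \textsc{Push} on the graph induced by $Q$, with height $H_i$, granularity $g_i$ and surplus $z(v)=\dev(v)-\theta_i(v)$. The residuals are $r(v,u)=x(v,u)$ on the outer side and $r(v,u)=x(u,v)$ on the inner side. In both cases, sending an amount from $v$ to $u$ is a change of the orientation that lowers $\dev(v)$ and raises $\dev(u)$ by that amount.

The sweep ends with a \emph{cut step}. Among the sets $\{v\in Q\mid h(v)\ge j\}$ for integers $H_i/2<j\le H_i$, choose the set $X$ with the smallest total residual $\gamma$ on the arcs from $X$ to $Q\setminus X$. Send the entire residual along each of these arcs. Then move $X$ to the other side: into $S$ in an outer sweep, and out of $S$ in an inner sweep.

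Two invariants hold between steps.
\begin{itemize}
\item Absent vertices belong to $S$, and every edge with an absent end-point is held by its owner.
\item Every edge between two present vertices on different sides is held by its end-point outside $S$.
\end{itemize}
Admission preserves both by definition. In a sweep, the only edges that begin to cross the cut are those between $X$ and $Q\setminus X$. They have $r(v,u)=0$ for $v\in X$, which is the required condition on either side.

\subsection{Analysis}

We first bound the part of the graph that a sweep can reach, and the error that it leaves.

\begin{lemma}\label{lem:sweep}
Suppose that $Q$ has $(i+1)$-error at most $23\,\delta8^i$ before a sweep of phase $i$. Let $T$ be as in Lemma~\ref{lem:push}. Then:
\begin{enumerate}
\item[(a)] $T$ has at most $32\cdot2^k4^{\min(i,k)}$ vertices of class $k$, and $|T|\le N_i$.
\item[(b)] Every arc with positive residual from $X$ to $Q\setminus X$ has both ends in $T$, and $\gamma\le\delta8^i/8$.
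\item[(c)] After the sweep, $X$ has $(i+1)$-error at most $\delta8^i/8$, and $Q\setminus X$ has $i$-error at most $3\delta8^i/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma~\ref{lem:push}(c) with $\sigma=\theta_i-\theta_{i+1}$. The sum in question is the $(i+1)$-error of $Q$, and at the end each $v\in T$ contributes at least $\sigma(v)$ to it. So the sum of $2^{-c(v)}$ over the vertices of $T$ with $c(v)\ge i$ is at most $23\cdot4^i$. The classes below $i$ contribute at most $\sum_{k<i}7\cdot4^k\le\frac73 4^i$. Therefore
\begin{equation}\label{eq:key}
\sum_{v\in T}2^{-c(v)}\le32\cdot4^i.
\end{equation}
Both bounds follow from~\eqref{eq:key}, the sizes of the classes, and $N<8^{\kappa+1}$.

(b) Present vertices have class at least $i-s$, so all edges inside $Q$ have length at most $2^{\kappa-i+s}<H_i/2$. Suppose that $r(v,u)>0$ and $h(u)<j\le h(v)$ for some $j>H_i/2$. Lemma~\ref{lem:push}(b) gives $h(u)>0$, so $uv\in E(T)$. It also shows that this edge contributes to the cut for at most $\len(uv)$ values of $j$. We average over the $H_i/2$ choices of $j$, charge each edge to its owner, and use~\eqref{eq:key}:
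\[
\gamma\le\frac2{H_i}\sum_{e\in E(T)}w(e)\len(e)
\le\frac{2\alpha2^\kappa}{H_i}\sum_{v\in T}2^{-c(v)}
\le\frac{2\cdot\delta2^s\cdot2^\kappa\cdot32\cdot4^i}{2^{\,9+s+\kappa-i}}=\frac{\delta8^i}8.
\]

(c) Before the cut step, each $v\in X$ lies in $T$, so $\dev(v)\ge0$. The cut step lowers $\dev(v)$ by the amount that $v$ sends, and the change of side reverses its sign. So the new deviation is at most the amount sent, and the error of $X$ is at most $\gamma$.

Before the cut step, each vertex of $Q\setminus X$ has surplus less than $g_i$, and only vertices of $T$ have positive surplus. These vertices then receive $\gamma$ in total. Their $i$-error is thus at most $g_iN_i+\gamma\le3\delta8^i/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
\emph{Correctness.} We show that after phase $i$ the present vertices have $i$-error at most $\delta8^i$, and that the assumption of Lemma~\ref{lem:sweep} always holds.

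At the start of phase $i$, the $(i+1)$-error is at most $8\delta8^i$. This holds by induction, and it is trivial in the first phase. An admitted vertex has deviation at most $\lambda\le\alpha$. It hands over only edges that it owns, of total weight at most $\alpha$. So admission adds at most $7\cdot8^{i-s}\cdot2\alpha\le14\delta8^i$, and the $(i+1)$-error is now at most $22\delta8^i$.

Lemma~\ref{lem:sweep} therefore applies to the outer sweep. That sweep changes no load on the inner side, and the vertices that it moves there add at most $\delta8^i/8$ to the $(i+1)$-error. So the lemma applies to the inner sweep as well. At the end, the $i$-error is at most $(\frac38+\frac38+\frac18)\delta8^i\le\delta8^i$, as claimed.

After phase $0$ all vertices are present, so the orientation is consistent with $S$. Every vertex has $\dev(v)\le\theta_0(v)+\delta<3\delta$, which is the required bound.

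\emph{Running time.} The admissions take $O(N+M)$ time in total. We must find the initially active vertices of a sweep without scanning $Q$. To this end we keep a list of candidates for each side, and append a present vertex whenever it is admitted or its load or side changes. A sweep goes through the list of its side and discards the vertices that have changed side or have negative surplus. This is safe because tolerances only grow. Each discarded vertex is charged to its insertion, and each retained vertex belongs to $T$.

The cut step only involves edges at vertices with positive label. With a difference array indexed by $j$, it takes $O(H_i+\sum_{v\in T}\deg(v))$ time. Labels and buckets are cleared within the cost of creating them.

In Lemma~\ref{lem:push}(d) we have $Z/g_i\le92N_i$ and $|T|\le N_i$. An edge of $E(T)$ with owner $v$ has $H_i/\len(e)=2^{\,9+s+c(v)-i}\ge1$. By Lemma~\ref{lem:sweep}(a), a sweep of phase $i$ thus takes time proportional to at most
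\[
H_iN_i+\sum_{k=0}^\kappa 2^k4^{\min(i,k)}\,D_k\,2^{\,s+k-i}.
\]
Since $2^k4^{\min(i,k)}2^{k-i}=8^k2^{-|i-k|}$, this is
\[
O\Big(2^s8^\kappa2^{-|i-\kappa|}+2^s\sum_{k=0}^\kappa8^kD_k\,2^{-|i-k|}\Big).
\]
Summing over $i$ and using $8^\kappa\le N$ and~\eqref{eq:degrees} gives $O(2^s(N+M))$.
\end{proof}

In the calls made by Lemma~\ref{lem:refine}, $\delta$ is a power of two and $\lambda$ is a multiple of $\delta$. All shares, tolerances and granularities are then multiples of $\min(1,\delta2^{-\kappa-7})$, and they fit in $O(1)$ words.

\section{Consequences}\label{sec:cons}

Throughout this section, $\mathcal C=(C_j)$ is the chain of Theorem~\ref{thm:main}, and $y(v)=d(C_j,C_{j-1})$ for $v\in C_j\setminus C_{j-1}$.

\subsection{Profiles and dense subgraphs}

\begin{corollary}
For every $i$,
\[
p(i;\mathcal B)/(1+\eps)\le p(i;\mathcal C)\le(1+\eps)\,p(i;\mathcal B).
\]
In particular, $C_1$ is a $(1+\eps)$-approximate densest subgraph.
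\end{corollary}

\begin{proof}
The two profiles list the values $\ell(v)$ and $y(v)$ in non-increasing order, and sorting preserves the bounds in Theorem~\ref{thm:main}(ii). For the last claim take $i=1$.
\end{proof}

Khuller and Saha~\cite{KS} used the exact chain to approximate the densest subgraph with at least $k$ vertices. Their argument carries over. The earlier bound for a factor of $2+\eps$ was $O(m\eps^{-1}\log^2n\log(1/\eps))$~\cite{GT26}.

\begin{corollary}
The densest subgraph with at least $k$ vertices can be approximated within a factor of $2(1+\eps)$ in $O(m/\eps)$ time.
\end{corollary}

\begin{proof}
Choose $j$ with $|C_{j-1}|<k\le|C_j|$. Return the denser of two sets: $C_j$, and $C_{j-1}$ padded to $k$ vertices. The average of the $k$ largest values of $y$ is at most $w(C_{j-1})/k+d(C_j)$, which is at most twice the returned density. By Proposition~\ref{prop:exact} and Theorem~\ref{thm:main}(ii), any set with at least $k$ vertices has density at most $1+\eps$ times that average.
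\end{proof}

\subsection{Segmentation}

The segmentation problem of~\cite{Tatti} asks for a chain $\emptyset=P_0\subsetneq\dots\subsetneq P_r=V$ with $r\le k$ and parameters $0<\mu_1\le\dots\le\mu_r$ that minimize
\[
\sum_{i=1}^r\Big(|P_i\setminus P_{i-1}|\,Z(\mu_i)+2\mu_i\big(w(P_i)-w(P_{i-1})\big)\Big).
\]
Here $Z(\mu)=-\ln\mu$ in the exponential model, and $Z(\mu)=-\ln(1-e^{-\mu})$ in the geometric model. Given a chain of $L$ sets with decreasing outer densities, the dynamic program of~\cite{Tatti} finds the best segmentation made of these sets in $O(kL^2)$ time. On the output of \textsc{GreedyLD} it gives a factor of $2$. Our chain has $L=O(\eps^{-1}\log(2w(V)))$, by the spacing of the grid.

\begin{proposition}
In both models, the best segmentation made of sets of $\mathcal C$ costs at most $1+\eps$ times the optimum.
\end{proposition}

\begin{proof}
Take an optimal solution, of cost $\mathrm{OPT}$, and let $\mu(v)$ be the parameter of the segment that contains $v$. We have
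\[
\sum_i\mu_i\big(w(P_i)-w(P_{i-1})\big)=\mu_rw(V)-\sum_{i<r}(\mu_{i+1}-\mu_i)\,w(P_i).
\]
So Proposition~\ref{prop:exact} gives
\[
\mathrm{OPT}\ge\sum_v\big(Z(\mu(v))+2\mu(v)\ell(v)\big)\ge n.
\]
The last step uses $\ell(v)\ge1/2$ and $Z(\mu)+\mu\ge\mu-\ln\mu\ge1$.

Put $\mu_i'=\mu_i/(1+\eps)$. In both models $Z(\mu_i')\le Z(\mu_i)+\ln(1+\eps)$; in the geometric model this follows from the concavity of $1-e^{-\mu}$. Assign each $v$ to the smallest $i$ that minimizes $Z(\mu_i')+2\mu_i'y(v)$. This $i$ is a non-increasing function of $y(v)$. After dropping empty segments we therefore have a segmentation made of sets of $\mathcal C$. Its cost is
\[
\sum_v\min_i\big(Z(\mu_i')+2\mu'_iy(v)\big)\le\sum_v\big(Z(\mu(v))+\ln(1+\eps)+2\mu(v)\ell(v)\big)\le(1+\eps)\,\mathrm{OPT}.\qedhere
\]
\end{proof}

\subsection{The dependence on the accuracy}

We do not prove that the factor $1/\eps$ is necessary. We can show that improving it would have consequences for bipartite matching.

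\begin{proposition}\label{prop:matching}
Let $\Gamma$ be a bipartite graph with $n$ vertices, none of them isolated, maximum degree $\Delta$, and matching number $\nu$. In linear time we can construct a weighted graph such that $(1+\eps)$-approximations of its local densities determine $\nu$ up to an additive error of $O(\eps\Delta n)$.
\end{proposition}

\begin{proof}
Let $P$ and $R$ be the two sides of $\Gamma$, and put $t=\Delta+1$. Take two copies of $\Gamma$ with unit weights. Join the two copies of $v$ by an edge of weight $2(t+1-\deg(v))$ if $v\in P$, and of weight $2(t-1)$ if $v\in R$.

The set $F(t)$ is unique, so it is symmetric under exchanging the copies. If $X$ consists of both copies of $A\subseteq P$ and $B\subseteq R$, then
\[
w(X)-t|X|=2|P|-2\big(|P\setminus A|+e(A,R\setminus B)+|B|\big),
\]
where $e(A,R\setminus B)$ counts the edges of $\Gamma$ between the two sets. The bracket is the capacity of a cut in the usual unit-capacity matching network, so its minimum is $\nu$. By Proposition~\ref{prop:exact},
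\[
\sum_v(\ell(v)-t)_+=2(|P|-\nu).
\]
Replacing $\ell$ by an approximation changes the sum by at most $\eps\sum_v\ell(v)$, which is $O(\eps\Delta n)$.
\end{proof}

Since $\nu\ge n/(2\Delta)$, a bound of $O(m/\eps^c)$ with $c<1$ in Theorem~\ref{thm:main} would give a $(1+\eps)$-approximation of $\nu$ in bounded-degree graphs faster than the $O(m/\eps)$ bound of Hopcroft and Karp~\cite{HK}. A bound of $O(m\operatorname{polylog}(1/\eps))$ would give $\nu$ exactly in every bipartite graph in $O(m\operatorname{polylog}n)$ time. We know of no algorithm that achieves either.

\section{Related work}\label{sec:related}

\spara{Computing the decomposition.}
The local densities form the lexicographically optimal base of Fujishige~\cite{Fujishige} for the function $w$. They can be computed exactly by parametric flow~\cite{GGT}, and Harb, Quanrud and Chekuri~\cite{HQC} obtained $m^{1+o(1)}$ time from the algorithm of Chen et al.~\cite{CKLPPS}. That bound remains better than ours when $\eps$ is very small. Iterative methods were given in~\cite{DCS,HQC,NE}; their bounds exceed $m$ by polynomial factors. Christiansen, van der Hoog and Rotenberg~\cite{CHR} showed that the dynamic orientations of~\cite{CCHHQRS} approximate every local density in an unweighted graph, with update time $O(\eps^{-6}\log^4n)$. Inserting the edges one by one gives the bound in Table~\ref{tab}.

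\spara{Densest subgraphs.}
Goldberg~\cite{Goldberg} solved the problem exactly, and Charikar~\cite{Charikar} proved the factor of $2$ for peeling. Near-linear approximation schemes appear in~\cite{BGM,CQT,NE}. The closest work to ours is that of Grigorescu and Taziki~\cite{GT26}, who gave the first linear-time scheme. They combine cores with short flow computations, and they raise the accuracy as their instance shrinks. Our late phases follow the same principle. Their algorithm deletes vertices permanently, including possibly some of the densest subgraph, and so it gives no guarantee for individual vertices. Ours lets vertices cross the cut in both directions.

\spara{Flow techniques.}
The procedure \textsc{Push} is a variant of the push-relabel method of Goldberg and Tarjan~\cite{GTar}, with a granularity in the manner of excess scaling~\cite{AO}. Bounded height, lowest-label selection and level cuts are taken from local flow algorithms~\cite{HRW,SW}. Using edge lengths so that long edges are examined less often is due to Bernstein, Blikstad, Saranurak and Tu~\cite{BBST}. Reaching a pointwise guarantee by driving down a total deficit while the cut moves is the idea behind the fair cut algorithms of~\cite{LNPS,LL}, which lose logarithmic factors. What we add is the schedule of lengths, tolerances and admissions by degree rank, which avoids such factors, and the ladder refinement, which treats all thresholds at the cost of one. The concave envelope at the end is the pooling step of \textsc{GreedyLD}~\cite{Tatti}.

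\section{Conclusions}\label{sec:concl}

We have shown that the locally-dense decomposition of a weighted graph can be approximated at every vertex, within any fixed factor above one, in deterministic linear time. The dependence on the accuracy is $1/\eps$, with no logarithmic factor. We have not optimized the constants or implemented the algorithm.

Two questions remain open. The first is whether the factor $1/\eps$ can be reduced, which by Proposition~\ref{prop:matching} would also speed up the estimation of bipartite matchings. The second is whether $O(1/\eps)$ time per unit of input suffices for hypergraphs of unbounded rank, where cores no longer provide a constant-factor starting point.

\begin{thebibliography}{99}\small
\bibitem{AO} R. K. Ahuja and J. B. Orlin. A fast and simple algorithm for the maximum flow problem. \emph{Operations Research} 37, 1989.
\bibitem{BGM} B. Bahmani, A. Goel, and K. Munagala. Efficient primal-dual graph algorithms for MapReduce. \emph{WAW}, 2014.
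\bibitem{BBST} A. Bernstein, J. Blikstad, T. Saranurak, and T.-W. Tu. Maximum flow by augmenting paths in $n^{2+o(1)}$ time. \emph{FOCS}, 2024. arXiv:2406.03648.
\bibitem{Charikar} M. Charikar. Greedy approximation algorithms for finding dense components in a graph. \emph{APPROX}, 2000.
\bibitem{CCHHQRS} C. Chekuri, A. B. Christiansen, J. Holm, I. van der Hoog, K. Quanrud, E. Rotenberg, and C. Schwiegelshohn. Adaptive out-orientations with applications. \emph{SODA}, 2024. arXiv:2310.18146.
\bibitem{CQT} C. Chekuri, K. Quanrud, and M. R. Torres. Densest subgraph: supermodularity, iterative peeling, and flow. \emph{SODA}, 2022.
\bibitem{CKLPPS} L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, and S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{FOCS}, 2022.
\bibitem{CHR} A. B. Christiansen, I. van der Hoog, and E. Rotenberg. Local density and its distributed approximation. arXiv:2411.12694, 2024.
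\bibitem{DCS} M. Danisch, T.-H. H. Chan, and M. Sozio. Large scale density-friendly graph decomposition via convex programming. \emph{WWW}, 2017.
\bibitem{Fujishige} S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research} 5, 1980.
\bibitem{GGT} G. Gallo, M. D. Grigoriadis, and R. E. Tarjan. A fast parametric maximum flow algorithm and applications. \emph{SIAM Journal on Computing} 18, 1989.
\bibitem{Goldberg} A. V. Goldberg. Finding a maximum density subgraph. Technical report, University of California, Berkeley, 1984.
\bibitem{GTar} A. V. Goldberg and R. E. Tarjan. A new approach to the maximum-flow problem. \emph{Journal of the ACM} 35, 1988.
\bibitem{GT26} E. Grigorescu and M. Taziki. A linear-time approximation scheme for the densest subgraph problem. arXiv:2608.11094, 2026.
\bibitem{HQC} E. Harb, K. Quanrud, and C. Chekuri. Faster and scalable algorithms for densest subgraph and decomposition. \emph{NeurIPS}, 2022.
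\bibitem{HRW} M. Henzinger, S. Rao, and D. Wang. Local flow partitioning for faster edge connectivity. \emph{SODA}, 2017.
\bibitem{HK} J. E. Hopcroft and R. M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. \emph{SIAM Journal on Computing} 2, 1973.
\bibitem{KS} S. Khuller and B. Saha. On finding dense subgraphs. \emph{ICALP}, 2009.
\bibitem{LL} J. Li and O. Li. A simple and fast algorithm for fair cuts. arXiv:2411.19098, 2024.
\bibitem{LNPS} J. Li, D. Nanongkai, D. Panigrahi, and T. Saranurak. Near-linear time approximations for cut problems via fair cuts. \emph{SODA}, 2023. arXiv:2203.00751.
\bibitem{NE} T. D. Nguyen and A. Ene. Multiplicative weights update, area convexity and random coordinate descent for densest subgraph problems. arXiv:2405.18809, 2024.
\bibitem{SW} T. Saranurak and D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. \emph{SODA}, 2019.
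\bibitem{Tatti} N. Tatti. Density-friendly graph decomposition. \emph{ACM Transactions on Knowledge Discovery from Data} 13, 2019. arXiv:1904.03467.
\bibitem{TG} N. Tatti and A. Gionis. Density-friendly graph decomposition. \emph{WWW}, 2015.
\end{thebibliography}

\end{document}
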